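# On the error probability of Tsallis-INF in stochastic bandits: the exact polynomial rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the probability that the Tsallis-INF algorithm with importance-weighted estimates and learning rate $\alpha/\sqrt t$ ranks a suboptimal arm first at round $t$. For any number of arms and any $\alpha>0$, if the optimal arm is unique and has positive mean loss, this probability is of exact order $t^{-\gamma}$. Here $\gamma\in(1,2)$ is the principal eigenvalue of an explicit one-dimensional operator with positive jumps. This settles a problem of Zhan, Han and Zhang, and shows that neither of the two previously known exponents is the true one. As $\alpha\downarrow0$ we have $2-\gamma\sim\alpha^2\mathbb E[\ell^2]/8$, where $\ell$ is the loss of the optimal arm. The same exponent governs the probability of linear regret, so the variance of the regret grows polynomially for every $\alpha$.

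## Introduction

This article is concerned with the probability that the *Tsallis-INF algorithm* mistakes a suboptimal arm for the best one. The algorithm originates in Audibert and Bubeck [1]. It became a standard method after Zimmert and Seldin [14] proved that it has regret of optimal order in both stochastic and adversarial bandits; see also Ito [8]. Given $K\ge2$ arms and a parameter $\alpha>0$, it starts from $L_1=0\in\mathbb R^K$. At round $t$ it draws an arm $I_t$ from the probability vector $p_t$, observes the loss $\ell_{t,I_t}\in[0,1]$ and updates its estimates, according to
$$
p_t=\operatorname*{argmin}_{p}\Big\{\frac{\alpha}{\sqrt t}\langle p,L_t\rangle-4\sum_{i=1}^K\sqrt{p_i}\Big\},\qquad
L_{t+1,i}=L_{t,i}+\frac{\ell_{t,i}\mathbf 1_{\{I_t=i\}}}{p_{t,i}}. \tag{0.1}
$$
The arm which looks best at round $t$ is $\hat\imath_t\in\operatorname{argmin}_iL_{t,i}$. The *error probability* $\mathrm{Err}_t$ is the probability that $\hat\imath_t$ is not the optimal arm.

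For a policy with logarithmic regret, the error probability can in general decay no faster than polynomially, see Bubeck et al. [4]. The relevant quantity is therefore the exponent. The situation is similar for the tail of the regret, which was studied for policies based on empirical means by Audibert et al. [2] and Fan and Glynn [7]. The large deviation methods used there are not available for (0.1), because the importance-weighted estimates fluctuate on the same scale as their means.

The first polynomial bounds on $\mathrm{Err}_t$ are due to Zhan et al. [13], following their work [12] on the last iterate. Let $\mu_1>0$ be the mean loss of the unique optimal arm. They proved that for $\alpha\in(0,1)$, every $\varepsilon>0$ and large $t$,
$$
C^{-1}t^{-2-\varepsilon}\le \mathrm{Err}_t\le Ct^{-2+\alpha^2\mu_1/4+\varepsilon}, \tag{0.2}
$$
and they left open the problem of finding matching bounds which capture the dependence on $\alpha$. The tuning $\alpha=2$ used in [14] lies outside this range. For two arms and any $\alpha$, Riou and Honda [11] showed that the error probabilities are summable, and described the typical behaviour of the algorithm by a piecewise deterministic Markov process. We are not aware of any value of $\alpha$ for which the exponent has been identified.

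We prove that, for every $K\ge2$ and every $\alpha>0$,
$$
C^{-1}t^{-\gamma}\le\mathrm{Err}_t\le Ct^{-\gamma}
$$
for large $t$, where $\gamma$ is the principal eigenvalue of the operator in (1.4). It depends only on $\alpha$, the loss distribution of the optimal arm and the second smallest mean. It lies strictly between the two exponents in (0.2), so both bounds have to be improved in order to close the gap.

The operator (1.4) is the generator found in [11] with the roles of the two arms exchanged. This exchange turns a question of ergodicity into a question about a rare event, and three difficulties appear. First, the jumps are quadratic in the state, which puts the eigenvalue problem outside the compact setting. Second, the discretisation errors must be small compared with $t^{-\gamma}$. Third, when $K>2$, the remaining arms must be controlled on an event of vanishing probability.

The exponent is constructed and estimated in Theorem 1.2. We then use the eigenfunction together with a second Lyapunov function to obtain the rate of $\mathrm{Err}_t$ in Theorem 2.6. In Theorem 2.7 and Corollary 2.8 we deduce the exact order of the probability of linear regret, and a polynomial lower bound on the variance of the regret.

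Finally, we note that our constants depend on the instance and are not made explicit, whereas the upper bound in [13] is explicit in $K$ and the gap. The reduced-variance estimator of [14] is not considered here.

## Notations and Assumptions

The loss vectors $\ell_t\in[0,1]^K$ are independent and identically distributed, and $\ell_t$ is independent of $I_t$ and of the past. Their means satisfy
$$0<\mu_1<\mu_2\le\dots\le\mu_K.$$
Ties in the definition of $\hat\imath_t$ may be broken by any rule. We write $\ell$ for a random variable with the law of $\ell_{1,1}$, and set
$$
\Delta:=\mu_2-\mu_1,\qquad m_2:=\mathbb E[\ell^2],\qquad c:=\alpha^2/4,\qquad \beta_t:=\sqrt{t/c}.
$$
Conditional expectation and probability given the first $t-1$ rounds are denoted by $\mathbb E_t$ and $\mathbb P_t$. The increments $\xi_{t,i}:=L_{t+1,i}-L_{t,i}$ satisfy $0\le\xi_{t,i}\le1/p_{t,i}$ and $\mathbb E_t[\xi_{t,i}]=\mu_i$. By induction, $L_t$ is a bounded random variable for each $t$, so no question of integrability arises.

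The letter $C$ and the symbol $O(\cdot)$ refer to positive deterministic constants whose value may differ at each occurrence. They may depend on $K$, $\alpha$, the loss distribution and any fixed parameter or test function, but never on time.

## 1. An eigenvalue problem for the neglected optimal arm

The first order condition in (0.1) reads
$$
p_{t,i}=\frac{\beta_t^2}{Y_{t,i}^2},\qquad Y_{t,i}:=L_{t,i}-\lambda_t, \tag{1.1}
$$
where $\lambda_t<\min_iL_{t,i}$ is the unique number for which $\sum_ip_{t,i}=1$. In particular $\hat\imath_t$ maximises $p_{t,i}$, and
$$
\{p_{t,1}<1/K\}\subset\{\hat\imath_t\ne1\}\subset\{p_{t,1}\le1/2\}. \tag{1.2}
$$
We follow the optimal arm through the process $X_t:=Y_{t,1}/t$. Then $p_{t,1}=1/(ctX_t^2)$ and $X_t\ge(ct)^{-1/2}$. With $\theta_t:=\lambda_{t+1}-\lambda_t$, we have $Y_{t+1,i}=Y_{t,i}+\xi_{t,i}-\theta_t$, which gives
$$
X_{t+1}=z-\frac{z+\theta_t}{t+1},\qquad z:=X_t+c\,\ell_{t,1}X_t^2\,\mathbf 1_{\{I_t=1\}}. \tag{1.3}
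$$
While $X_t$ is of order one, the optimal arm is rarely played and one expects $\theta_t$ to have mean close to $\mu_2$. This leads us to the operator
$$
\mathcal Af(x):=-(x+\mu_2)f'(x)+\mathcal Jf(x),\qquad
\mathcal Jf(x):=\frac{\mathbb E[f(x+c\ell x^2)]-f(x)}{cx^2},\qquad x>0. \tag{1.4}
$$
For $f$ of class $C^1$ and $C^2$ respectively, Taylor's formula gives
$$
\mathcal Jf(x)=\int_0^1\mathbb P[\ell>u]\,f'(x+cux^2)\,du, \tag{1.5}
$$
$$
\mathcal Af(x)=-(x+\Delta)f'(x)+cx^2\,\mathbb E\Big[\ell^2\int_0^1(1-u)f''(x+cu\ell x^2)\,du\Big]. \tag{1.6}
$$

**Definition 1.1.** A pair $(\gamma,h)$ is *admissible* if $\gamma\in(0,2)$, the function $h\in C^1[0,\infty)$ is non-decreasing and not identically zero, $h(0)=0$, $h(x)=O(x^r)$ at infinity for some $r<2$, and
$$\mathcal Ah=-\gamma h\quad\text{on }(0,\infty).$$

**Theorem 1.2.** *An admissible pair exists, and all admissible pairs have the same $\gamma$. This number satisfies*
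$$
\max\Big\{1,\;2-\frac{\alpha^2m_2}{4}\Big\}<\gamma<2 .
$$
*For a fixed loss distribution, $2-\gamma\sim\alpha^2m_2/8$ as $\alpha\downarrow0$, and $\gamma\to1$ as $\alpha\uparrow\infty$.*

*Proof.* The proof occupies subsections 3.2 and 3.3. ∎

**Lemma 1.3.** *Let $(\gamma,h)$ be admissible, fix $q\in(\gamma,2)$ and define the increasing function*
$$V(x):=x^{14}(1+x)^{q-14}.$$

*(i) On $(0,\infty)$ the function $h$ is positive and of class $C^2$. For $k=0,1,2$, we have $x^kh^{(k)}(x)=O(x^\gamma)$ at infinity, and $h^{(k)}(x)=O(x^j)$ at zero for every $j$.*

*(ii) For every $\gamma'\in(\gamma,q)$ there is $C$ such that $\mathcal AV\le-\gamma'V+Ch$.*

*Proof.* This is proved in subsection 3.1, without using Theorem 1.2. ∎

**Remark 1.4.** Since $m_2\le\mu_1$, Theorem 1.2 gives $2-\alpha^2\mu_1/4<\gamma<2$. For Bernoulli losses $m_2=\mu_1$, and for small $\alpha$ the true exponent is asymptotically halfway between the two exponents in (0.2).

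## 2. Polynomial decay

In this section we fix an admissible pair $(\gamma,h)$ and a function $V$ as in Lemma 1.3. The eigenfunction $h$ determines the rate, and the larger function $V$ absorbs the discretisation errors. Such pairs of Lyapunov functions are familiar from the theory of quasi-stationarity, see Champagnat and Villemonais [5] and Bansaye et al. [3].

We put $U(x):=(1+1/x)^2V(x)$. By separating the cases $x\le1$ and $x>1$, and then the cases $x\ge t^{-1/8}$ and $x<t^{-1/8}$, we obtain
$$
V(x+cx^2)\le Cx^2U(x),\qquad t^{-1/2}U(x)\le C\big(t^{-1/4}V(x)+t^{-2}\big). \tag{2.1}
$$
We also set
$$
w_{t,i}:=\frac{p_{t,i}^{3/2}}{\sum_jp_{t,j}^{3/2}},\qquad \rho_t:=\sum_{i\ge2}w_{t,i}(\mu_i-\mu_2)\ge0 .
$$

### 2.1 Auxiliary estimates

We begin with the increments of the multiplier, through which the other arms act on $X$.

**Lemma 2.1.** *We have $-Ct^{-1/2}\le\theta_t\le\sqrt K$ and*
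$$
\mathbb E_t[\theta_t]=\sum_iw_{t,i}\mu_i+O(t^{-1/2})=\mu_2+\rho_t+O\big(t^{-1/2}(1+1/X_t)\big).
$$

*Proof.* Regard $\lambda,Y,p,w$ as functions of $(L,\beta)$, and put $A:=\sum_jp_j^{3/2}\in[K^{-1/2},1]$. Differentiating $\sum_i\beta^2(L_i-\lambda)^{-2}=1$ gives
$$\partial\lambda/\partial L_j=w_j,\qquad \partial\lambda/\partial\beta=-1/A.$$

First move along $L_t+\sigma e_j$, $\sigma\ge0$, with $\beta=\beta_t$ fixed. Then $Y_j$ increases and $Y_k$ decreases for $k\ne j$. We have $1/w_j=\sum_k(Y_j/Y_k)^3$, and therefore $w_j\le\min\{1,(Y_k/Y_j)^3\}\le Y_k/Y_j$. Hence, for $k\neq j$,
$$
0\le\frac{d}{d\sigma}\log\frac{Y_j}{Y_k}=\frac{1-w_j}{Y_j}+\frac{w_j}{Y_k}\le\frac{2}{Y_{t,j}} .
$$
It follows that $w_{t,j}(1-6\sigma/Y_{t,j})\le w_j(\sigma)\le w_{t,j}$. On $\{I_t=j\}$, the update of $L$ thus increases $\lambda$ by a non-negative amount which lies between
$$
w_{t,j}\xi_{t,j}-\frac{3w_{t,j}\xi_{t,j}^2}{Y_{t,j}}\qquad\text{and}\qquad w_{t,j}\xi_{t,j}\le\frac{\sqrt{p_{t,j}}}{A}\le\sqrt K .
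$$
The linear term has conditional mean $\sum_jw_{t,j}\mu_j$. The conditional mean of the quadratic term is at most $3\sum_jw_{t,j}/(p_{t,j}Y_{t,j})=3/(A\beta_t)$.

Replacing $\beta_t$ by $\beta_{t+1}$ then decreases $\lambda$ by at most $\sqrt K(\beta_{t+1}-\beta_t)\le Ct^{-1/2}$. For the last equality of the lemma, note that $\sum_iw_{t,i}\mu_i=\mu_2+\rho_t-\Delta w_{t,1}$ and $w_{t,1}\le\sqrt{Kp_{t,1}}\le Ct^{-1/2}/X_t$. ∎

**Lemma 2.2.** *Let $f\in C^2(0,\infty)$ satisfy $|x^kf^{(k)}(x)|\le CV(x)$ for $k=0,1,2$. Then for all large $t$,*
$$
\mathbb E_t[f(X_{t+1})]=f(X_t)+\frac{\mathcal Af(X_t)-\rho_tf'(X_t)}{t}+O\big(t^{-5/4}V(X_t)+t^{-3}\big), \tag{2.2}
$$
$$
\mathbb E_t\big[|f(X_{t+1})-f(X_t)|(1+\xi_{t,2})\big]\le Ct^{-1}U(X_t). \tag{2.3}
$$

*Proof.* Write $x=X_t$ and take $z$ as in (1.3). Since $z\ge x\ge(ct)^{-1/2}$ and $|\theta_t|\le C$, we have $|X_{t+1}-z|\le z/2$ for large $t$. On $[z/2,3z/2]$ the function $V$ is comparable to $V(z)$, so Taylor's formula gives
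$$
f(X_{t+1})=f(z)-\frac{(z+\theta_t)f'(z)}{t}+O\big(t^{-2}U(z)\big).
$$
By the definition of $z$, $\mathbb E_t[f(z)]=f(x)+t^{-1}\mathcal Jf(x)$. From (2.1),
$$
p_{t,1}V(x+cx^2)\le Ct^{-1}U(x). \tag{2.4}
$$
Now $z=x$ unless $I_t=1$, and $1+1/z\le1+1/x\le C\sqrt t$. Hence (2.4) gives $\mathbb E_t[U(z)]\le CU(x)$ and
$$
\mathbb E_t[(z+\theta_t)f'(z)]=(x+\mathbb E_t[\theta_t])f'(x)+O\big(t^{-1/2}U(x)\big).
$$
By Lemma 2.1 we may replace $\mathbb E_t[\theta_t]$ by $\mu_2+\rho_t$ with an error of the same order. The total error is $O(t^{-3/2}U(x))$, and (2.2) follows from (2.1).

On $\{I_t\ne1\}$ we have $|f(X_{t+1})-f(x)|\le Ct^{-1}U(x)$, and $\mathbb E_t[\xi_{t,2}]\le1$. On $\{I_t=1\}$ we have $\xi_{t,2}=0$ and $|f(X_{t+1})-f(x)|\le CV(x+cx^2)$. Together with (2.4), this proves (2.3). ∎

By Lemma 1.3, the last result applies to $h$, to $V$ and to their linear combinations.

**Lemma 2.3.** *There is $n_0$ such that for all $t\ge n\ge n_0$,*
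$$
\mathbb E_n[V(X_t)]\le C(n/t)^\gamma\big(V(X_n)+n^{-2}\big).
$$
*In particular $\mathbb E[V(X_t)]\le Ct^{-\gamma}$.*

*Proof.* Put $a_t:=\mathbb E_n[h(X_t)]$ and $v_t:=\mathbb E_n[V(X_t)]$. Both $h$ and $V$ are non-decreasing, so the term containing $\rho_t$ in (2.2) can be dropped in an upper bound. By Lemma 1.3 (ii), there is $\gamma'>\gamma$ such that for large $t$
$$
a_{t+1}\le(1-\gamma/t)a_t+Ct^{-5/4}v_t+Ct^{-3},\qquad
v_{t+1}\le(1-\gamma'/t)v_t+Ct^{-1}a_t+Ct^{-3}. \tag{2.5}
$$
Therefore $u_t:=a_t+t^{-1/8}v_t$ satisfies
$$u_{t+1}\le(1-\gamma/t+Ct^{-9/8})u_t+Ct^{-3}.$$
Let $D:=V(X_n)+n^{-2}$. Since $h\le CV$ and $\gamma<2$, iteration gives
$$
a_t\le u_t\le C(n/t)^\gamma u_n+Ct^{-\gamma}\sum_{j\ge n}j^{\gamma-3}\le C(n/t)^\gamma D .
$$
We insert this into the second inequality of (2.5) and use $\gamma'>\gamma$ to obtain
$$
v_t\le C(n/t)^{\gamma'}D+CD\sum_{j=n}^{t-1}(j/t)^{\gamma'}j^{-1}(n/j)^\gamma\le C(n/t)^\gamma D .\qquad∎
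$$

An error can occur when $X_t$ is only of order $t^{-1/2}$, where $V$ is very small. The next lemma deals with this region. Its proof uses a last exit decomposition for a process with negative drift, as in Pemantle and Rosenthal [10].

**Lemma 2.4.** *For every $\eta\in(0,1/2]$ there is $C$ such that for all $n\ge1$,*
$$
\mathbb P_n\Big[\min_{2n\le t\le4n}p_{t,1}\le1-\eta\Big]\le C\big(V(X_n)+n^{-2}\big).
$$

*Proof.* We may assume that $n$ is large. Fix $b$ with $1<b<(1-\eta)^{-1/2}$ and set $Z_t:=Y_{t,1}-b\beta_t$. For $t\ge n$, the inequality $p_{t,1}\le1-\eta$ implies $Z_t\ge C^{-1}\sqrt n$.

If $Z_t\ge0$, then some arm other than the first has probability at least $(1-b^{-2})/K$, so $1-w_{t,1}$ is bounded away from zero. By Lemma 2.1, there is $d\in(0,1)$ such that on $\{Z_t\ge0\}$, for $t\ge n$,
$$
\mathbb E_t[Z_{t+1}-Z_t]\le-\Delta(1-w_{t,1})+Ct^{-1/2}\le-2d .
$$
Let $\varepsilon\in(0,d)$. For $s\ge n$, on $\{Z_s\ge0\}$, we define
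$$
M^s_t:=Z_t+d(t-s)+1/\varepsilon,\qquad \tau_s:=\inf\{t\ge s:Z_t\notin[0,\varepsilon n]\}.
$$
For $s\le t<\tau_s$ we have
$$1+\xi_{t,1}\le1+Y_{t,1}^2/\beta_t^2\le C(1+\varepsilon Z_t)\le C\varepsilon M^s_t.$$
The increment $\zeta:=M^s_{t+1}-M^s_t$ therefore satisfies $|\zeta|\le C\varepsilon M^s_t$, $\mathbb E_t[|\zeta|]\le C$ and $\mathbb E_t[\zeta]\le-d$, with $C$ independent of $\varepsilon$. If $\varepsilon$ is small enough, then
$$
\mathbb E_t[(M^s_{t+1})^{14}]-(M^s_t)^{14}\le(-14d+C\varepsilon)(M^s_t)^{13}\le0 .
$$
We fix such an $\varepsilon$. Then $(M^s_{t\wedge\tau_s})^{14}$, $t\ge s$, is a non-negative supermartingale.

Suppose that $p_{t,1}\le1-\eta$ for some $t\in[2n,4n]$. Let $s$ be the smallest integer in $[n,t]$ such that $Z\ge0$ on $[s,t]$.

If $s=n$, then either $Z_{\tau_n}>\varepsilon n$ with $\tau_n\le t$, or $\tau_n>t$ and $M^n_t\ge dn$. In both cases the stopped process reaches $\varepsilon n$. By the maximal inequality, this has probability at most
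$$\min\{1,C(Y_{n,1}+1/\varepsilon)^{14}n^{-14}\}\le\min\{1,CX_n^{14}\}\le CV(X_n).$$

If $s>n$, then $Z_{s-1}<0$, so $\xi_{s-1,1}\le b^2$ and $M^s_s\le C$. The stopped process reaches $C^{-1}\sqrt n$, which for each given $s$ has probability at most $Cn^{-7}$. Summing over $s\le4n$ completes the proof. ∎

### 2.2 Exact rate for the error probability

For the lower bound, the term containing $\rho_t$ in (2.2) has the wrong sign. A bound on $\mathbb E[\rho_t]$ would not help, since we need $\rho_t$ to be small on an event of probability $t^{-\gamma}$. We use instead the fact that, while the optimal arm is neglected, $-\rho_t$ is approximately the drift of the positive process $Y_{t,2}$. Multiplying this process by a Lyapunov function of $X_t$ gives the weighted estimate that we need.

**Lemma 2.5.** *There is $x_0>0$ such that $\liminf_{t\to\infty}t^\gamma\,\mathbb P[X_t\ge x_0]>0$.*

*Proof.* Define the events
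$$B_n:=\{1\le X_n\le2,\ Y_{n,2}\le\sqrt K\beta_n+K\}.$$

*Step 1.* We show that $\mathbb P[B_n]>0$ for arbitrarily large $n$. Take $m$ large. With positive probability, arm $1$ is played in each of the first $m-1$ rounds and each loss is at least $\mu_1$. During these rounds $\lambda_t<0$, so $Y_{t,1}\ge L_{t,1}\ge\mu_1(t-1)$. Hence $\xi_{t,1}\ge c\mu_1^3(t-1)^2/t$, and $X_m\ge C^{-1}m>2$.

From round $m$ on, as long as $X_t>2$, we require that an arm with the smallest estimate be played. Such an arm has probability at least $1/K$, and it is not arm $1$ because $p_{t,1}<1/K$. Its estimate increases by at most $K$. The numbers $L_{t,2},\dots,L_{t,K}$, which vanish at $t=m$, therefore stay within distance $K$ of each other.

By (1.1), $\min_iY_{t,i}\le\sqrt K\beta_t$, so $Y_{t,1}\le L_{m,1}+\sqrt K\beta_t$ during this phase. The phase thus ends within a bounded number of rounds, at a first time $n>m$ with $X_n\le2$. At that time $Y_{n,1}\ge2(n-1)-\sqrt K\ge n$. In particular arm $1$ still does not have the smallest estimate, so $Y_{n,2}\le\sqrt K\beta_n+K$. Thus $\mathbb P[B_n]>0$ for some $n>m$.

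*Step 2.* Let $n$ be large and work on $B_n$, with $a_t$ and $v_t$ as in the proof of Lemma 2.3. That lemma gives $v_t\le C(n/t)^\gamma$.

Put $\varphi:=h+\varepsilon V$. Since $\gamma>1$, Lemma 1.3 allows us to fix $\varepsilon>0$ such that $\mathcal A\varphi\le-\gamma_1\varphi$ for some $\gamma_1>1$. The functions $\varphi$ and $V$ are comparable, and $h'\le C\varphi$. For large $t$, (2.2) gives
$$
\mathbb E_t[\varphi(X_{t+1})]\le(1-1/t)\varphi(X_t)+Ct^{-3}.
$$
By (2.3), Lemma 2.1 and (2.1),
$$
\mathbb E_t[\varphi(X_{t+1})(\xi_{t,2}-\theta_t)]\le-\rho_t\varphi(X_t)+C\big(t^{-1/4}V(X_t)+t^{-2}\big).
$$
Set $b_t:=\mathbb E_n[\varphi(X_t)Y_{t,2}]$ and $r_t:=\mathbb E_n[\rho_t\varphi(X_t)]$. We have $Y_{t+1,2}=Y_{t,2}+\xi_{t,2}-\theta_t$, and $\mathbb E_n[Y_{t,2}]\le Ct$ on $B_n$. The last two displays therefore yield
$$
b_{t+1}\le(1-1/t)b_t-r_t+C\big(t^{-1/4}v_t+t^{-2}\big).
$$
We multiply by $(t+1)^{\gamma-1}$ and sum. Since $(t+1)^{\gamma-1}(1-1/t)\le t^{\gamma-1}$, $b_t\ge0$ and $b_n\le C\sqrt n$, we obtain
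$$
\sum_{t\ge n}t^{\gamma-1}r_t\le n^{\gamma-1}b_n+C\sum_{t\ge n}\big(t^{\gamma-5/4}v_t+t^{\gamma-3}\big)\le Cn^{\gamma-1/4}. \tag{2.6}
$$

*Step 3.* We apply (2.2) to $h$. Using $(t+1)^\gamma(1-\gamma/t)\ge t^\gamma(1-4t^{-2})$ and $a_t\le Cv_t$, we get
$$
(t+1)^\gamma a_{t+1}\ge t^\gamma a_t-C\big(t^{\gamma-1}r_t+t^{\gamma-5/4}v_t+t^{\gamma-3}\big).
$$
By (2.6), on $B_n$ and for all $t\ge n$,
$$
t^\gamma a_t\ge n^\gamma\big(h(1)-Cn^{-1/4}\big).
$$
Step 1 provides an $n$ for which the right hand side is positive and $\mathbb P[B_n]>0$. Hence $\mathbb E[h(X_t)]\ge C^{-1}t^{-\gamma}$ for large $t$.

By Lemma 1.3, $h/V$ tends to zero at both $0$ and $\infty$, and by Lemma 2.3, $\mathbb E[V(X_t)]\le Ct^{-\gamma}$. There are therefore $0<x_0<x_1<\infty$ such that, for large $t$, at least half of $\mathbb E[h(X_t)]$ comes from $\{x_0\le X_t\le x_1\}$. On this event $h(X_t)\le h(x_1)$, and the result follows. ∎

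**Theorem 2.6.** *Let $K\ge2$ and $\alpha>0$, and let $\gamma$ be given by Theorem 1.2. There is $C$ such that for all large $t$,*
$$
C^{-1}t^{-\gamma}\le\mathrm{Err}_t\le\mathbb P[\hat\imath_s\ne1\text{ for some }s\ge t]\le Ct^{-\gamma}.
$$

*Proof.* For large $t$, the inequality $X_t\ge x_0$ implies $p_{t,1}<1/K$. The lower bound then follows from (1.2) and Lemma 2.5.

For the upper bound, take expectations in Lemma 2.4 and use Lemma 2.3 and $\gamma<2$. Summing over $n=2^j\lfloor t/2\rfloor$, $j\ge0$, we obtain for every $\eta\in(0,1/2]$
$$
\mathbb P[p_{s,1}\le1-\eta\text{ for some }s\ge t]\le C_\eta t^{-\gamma}. \tag{2.7}
$$
It remains to take $\eta=1/2$ and use (1.2). ∎

### 2.3 Exact rate for the tail of the regret

Let $R_T:=\sum_{t=1}^T(\mu_{I_t}-\mu_1)$. Its expectation is the usual pseudo-regret.

**Theorem 2.7.** *For every $\varepsilon\in(0,\Delta)$ there is $C$ such that for all large $T$,*
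$$
C^{-1}T^{-\gamma}\le\mathbb P[R_T\ge\varepsilon T]\le CT^{-\gamma}.
$$

*Proof.* By (2.7), outside an event of probability $O(T^{-\gamma})$, we have $1-p_{t,1}\le\varepsilon/4$ for all $t\ge\varepsilon T/4$. In that case $\sum_{t\le T}(1-p_{t,1})\le\varepsilon T/2$. Since $R_T\le\sum_{t\le T}\mathbf 1_{\{I_t\ne1\}}$, the upper bound follows from the Azuma–Hoeffding inequality.

For the lower bound we first show that
$$
\liminf_{t\to\infty}t^\gamma\,\mathbb P[X_t\ge x]>0\quad\text{for every }x>0. \tag{2.8}
$$
By Lemma 2.5 and iteration, it is enough to pass from a level $x$ to the level $x'':=x+c\mu_1x^2/2$. Choose $\delta\in(0,1/2)$ so small that $x':=x-\delta(x+\sqrt K)$ is positive and $x'+c\mu_1x'^2\ge x''$. Let $s:=\lceil(1-\delta)t\rceil$ and suppose that $X_s\ge x$.

The process $Y_{\cdot,1}$ decreases by at most $\sqrt K$ per round, so $Y_{u,1}\ge x't$ for $s\le u\le t$. Consequently $X_t\ge x''$ as soon as, for some $u\in[s,t)$, one of the following holds:

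- $Y_{u,1}\ge(x''+\sqrt K)t$;
- $I_u=1$ and $\ell_{u,1}\ge\mu_1$, in which case $\xi_{u,1}\ge c\mu_1x'^2t$.

At a round where the first alternative fails, the second has conditional probability at least $C^{-1}/t$. Thus $\mathbb P_s[X_t\ge x'']\ge1-(1-C^{-1}/t)^{t-s}$ on $\{X_s\ge x\}$. This is bounded away from zero, which proves (2.8).

Now choose $\delta>0$ with $\Delta(1-\delta)>\varepsilon$ and put $n:=\lceil\delta T\rceil$. On $\{X_n\ge2\sqrt K/\delta\}$ we have $Y_{t,1}\ge T$, and hence $p_{t,1}\le1/(cT)$, for all $n\le t\le T$. By Markov's inequality, with conditional probability at least $1/2$, arm $1$ is played at most $2/c$ times in these rounds. Then $R_T\ge\Delta(T-n-2/c)\ge\varepsilon T$ for large $T$, and (2.8) gives the lower bound. ∎

**Corollary 2.8.** *For every $\alpha>0$ we have $\operatorname{Var}(R_T)\ge C^{-1}T^{2-\gamma}$ for all large $T$, where $2-\gamma>0$.*

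*Proof.* Theorem 2.7 with $\varepsilon=\Delta/8$ gives $\mathbb E[R_T]\le\Delta T/4$ for large $T$. With $\varepsilon=\Delta/2$ it then gives $\operatorname{Var}(R_T)\ge(\Delta T/4)^2C^{-1}T^{-\gamma}$. ∎

**Remark 2.9.** The exponent does not depend on $K$, on $\mu_3,\dots,\mu_K$, or on any feature of the suboptimal loss distributions other than $\mu_2$. The second best arm need not be unique.

## Conclusion

We have shown that the error probability of Tsallis-INF, the tail of its last error time and its probability of linear regret all have the same exact polynomial order. The exponent is a principal eigenvalue which lies strictly between $1$ and $2$, and it approaches these values for large and small $\alpha$ respectively. We do not have a closed formula for it, and we have not proved that $t^\gamma\,\mathrm{Err}_t$ converges.

## 3. Appendix

### 3.1 Estimates of admissible pairs

*Proof of Lemma 1.3.* The eigenvalue equation reads
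$$
(x+\mu_2)h'=\gamma h+\mathcal Jh. \tag{3.1}
$$
If the largest zero $x$ of $h$ were positive, we would have $h(x)=h'(x)=0$. We would also have $\mathcal Jh(x)>0$, because $\mathbb P[\ell>0]>0$. This contradicts (3.1), so $h>0$ on $(0,\infty)$.

The right hand side of (3.1) is of class $C^1$ on $(0,\infty)$. Hence $h$ is of class $C^2$ there, and
$$
(x+\mu_2)h''=(\gamma-1)h'-\frac{2\mathcal Jh}{x}+\frac{\mathbb E[(1+2c\ell x)h'(x+c\ell x^2)]-h'(x)}{cx^2}. \tag{3.2}
$$

We next consider large $x$. Suppose that $h=O(x^r)$ with $\gamma\le r<2$. Then $\mathcal Jh=O(x^{2r-2})$, and by (3.1)
$$
\big((x+\mu_2)^{-\gamma}h\big)'=(x+\mu_2)^{-\gamma-1}\mathcal Jh=O(x^{2r-3-\gamma}).
$$
If $2r-2<\gamma$, this gives $h=O(x^\gamma)$. Otherwise it gives $h=O(x^{2r-2}\log x)$, and we can repeat the argument with $2-r$ multiplied by $3/2$. After finitely many steps we reach $h=O(x^\gamma)$. The bounds on $h'$ and $h''$ at infinity now follow from (3.1), (3.2) and $\gamma<2$.

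For small $x$, put $H(x):=\max_{[0,x]}h'$. By (1.5) and (3.1),
$$\mu_2H(x)\le(\gamma x+\mu_1)H(x+cx^2).$$
Since $\mu_1<\mu_2$, there are $\vartheta<1$ and $x_1>0$ such that $H(x)\le\vartheta H(x+cx^2)$ on $(0,x_1]$. The map $x\mapsto x+cx^2$ decreases $1/x$ by at most $c$, so iteration gives $H(x)\le C\vartheta^{1/(cx)}$. Together with (3.2), this proves (i).

For (ii), note that at infinity $(x+\mu_2)V'/V\to q$ and $\mathcal JV=O(x^{2q-2})=o(V)$. At zero, $(x+\Delta)V'/V\to\infty$, while the last term in (1.6) is $O(V)$. Thus $\mathcal AV\le-\gamma'V$ outside a compact subset of $(0,\infty)$. On that subset $h$ is bounded away from zero. ∎

**Lemma 3.1.** *Let $(\gamma,h)$ be admissible. Let $f\in C^1(0,\infty)$ be positive, with $h/f\to0$ at both $0$ and $\infty$. Then $\mathcal Af(x)\ge-\gamma f(x)$ for some $x>0$.*

*Proof.* The ratio $h/f$ attains its maximum $M>0$ at some $x>0$. The function $Mf-h$ is non-negative and vanishes at $x$, together with its derivative. Hence
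$$0\le\mathcal A(Mf-h)(x)=M\big(\mathcal Af(x)+\gamma f(x)\big).\qquad∎$$

### 3.2 Existence of an eigenfunction

We use the following extension of the Krein–Rutman theorem, due to Nussbaum [9]. Let $\mathsf R$ be a bounded linear operator on a real Banach space which preserves a closed total cone. If its essential spectral radius $r_{\rm ess}(\mathsf R)$ is smaller than its spectral radius $r(\mathsf R)$, then $r(\mathsf R)$ is an eigenvalue with an eigenvector in the cone. Recall also that $r_{\rm ess}(\mathsf R)\le\|\mathsf R-\mathsf R_0\|$ for every compact operator $\mathsf R_0$.

**Lemma 3.2.** *Let $\gamma_0\in(1,2)$. Let $g_0$ be a non-zero Borel function with $g_0(0)=0$ and $0\le g_0(x)\le C(1+x)^{\gamma_0-1}$. Suppose that $f(x):=\int_0^xg_0$ satisfies $\mathcal Af\ge-\gamma_0f$ on $(0,\infty)$, where $f'$ is understood as $g_0$. Then there is an admissible pair with $\gamma\le\gamma_0$.*

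*Proof.* Fix $a\in(\gamma_0-1,1)$ and put $W(x):=(x+b)^a$, with $b\ge1$ to be chosen. We work in the Banach space of Borel functions on $[0,\infty)$ with norm $\|g\|:=\sup|g|/W$, ordered by the cone of non-negative functions. Define the positive bounded operators
$$
\mathsf Sg(x):=\frac1{x+\mu_2}\int_0^xg(u)\,du,\qquad
\mathsf Tg(x):=\frac1{x+\mu_2}\int_0^1\mathbb P[\ell>u]\,g(x+cux^2)\,du .
$$
We have
$$
\frac{\mathsf TW(x)}{W(x)}\le\frac{\mu_1}{x+\mu_2}\Big(1+\frac{cx^2}{x+b}\Big)^a .
$$
The right hand side tends to zero as $x\to\infty$, uniformly in $b$. On bounded intervals it is at most $\mu_1/\mu_2+o(1)$ as $b\to\infty$. We may therefore fix $b$ such that $\|\mathsf T\|<1$. Then
$$\mathsf R:=(I-\mathsf T)^{-1}\mathsf S=\sum_{j\ge0}\mathsf T^j\mathsf S$$
is positive and bounded.

By the Arzelà–Ascoli theorem, $\mathsf S_N:=\mathbf 1_{[0,N]}\mathsf S$ is compact. Integrating $W$ gives $\limsup_{N\to\infty}\|\mathsf S-\mathsf S_N\|\le1/(1+a)$. The function $\mathsf T(\mathsf S-\mathsf S_N)g$ vanishes at $x$ unless $x+cx^2>N$. Since $\mathsf TW/W\to0$ at infinity, it follows that $\|\mathsf T(\mathsf S-\mathsf S_N)\|\to0$. The identity
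$$
\mathsf R-(I-\mathsf T)^{-1}\mathsf S_N=(\mathsf S-\mathsf S_N)+(I-\mathsf T)^{-1}\mathsf T(\mathsf S-\mathsf S_N)
$$
now shows that $r_{\rm ess}(\mathsf R)\le1/(1+a)<1/\gamma_0$.

By (1.5), the assumption on $f$ says that $(I-\mathsf T)g_0\le\gamma_0\mathsf Sg_0$. Hence $g_0\le\gamma_0^j\mathsf R^jg_0$ for all $j$, and $r(\mathsf R)\ge1/\gamma_0$. Nussbaum's theorem provides a non-zero $g\ge0$ with $g=\gamma\mathsf Rg$, where $\gamma:=1/r(\mathsf R)\le\gamma_0$.

The function $g$ is continuous, because $\mathsf Sg$ is continuous and $\mathsf T$ preserves continuity. Finally, $g=\gamma\mathsf Sg+\mathsf Tg$ is equation (3.1) for $h(x):=\int_0^xg$, and $h=O(x^{1+a})$. ∎

### 3.3 Bounds on the exponent

The behaviour for small $\alpha$ is described by an auxiliary function. Let $E_0,E_1,\dots$ be independent standard exponential variables and put $\Sigma:=\sum_{j\ge1}2^{-j}E_j$. Series of this kind are classical in the study of additive-increase multiplicative-decrease processes, see Dumas et al. [6]. We define
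$$k(v):=\mathbb E\big[e^{\Sigma}\mathbf 1_{\{\Sigma\le v\}}\big].$$
This function is continuous and non-decreasing. It vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and is bounded by $\prod_{j\ge1}(1-2^{-j})^{-1}$. The variable $E_0+\Sigma$ has density $e^{-v}k(v)$ and has the same law as $2\Sigma$. Thus $\Sigma$ has density $2e^{-2v}k(2v)$, and
$$
k'(v)=2e^{-v}k(2v). \tag{3.3}
$$
In particular $k$ is smooth, and $k'$ and $k''$ are bounded.

*Proof of Theorem 1.2.* *Existence.* Let $\nu\in(0,1/2]$, $\delta>0$ and $\omega:=e^{-\delta/\nu}$. Consider the non-decreasing function
$$
f(x):=x^{2-\nu}k(v),\qquad v:=\nu\log(cx)-\delta .
$$
We claim that $\mathcal Af\ge-(2-\nu)f$ provided that
$$
2\nu e^\delta(1+c\omega)\le c\,(m_2-4\sqrt\omega). \tag{3.4}
$$
The claim is clear when $v\le0$. Suppose that $v>0$, that is, $1/(cx)<\omega$, and put $F:=x^{2-\nu}(cx)^{-\nu}k(2v)$. By (3.3), $k(v)\le k(2v)$ and $\mu_2\le1$,
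$$
\begin{aligned}
(x+\mu_2)f'-(2-\nu)f+\frac f{cx^2}
&=x^{2-\nu}\Big[\nu k'(v)\Big(1+\frac{\mu_2}x\Big)+\Big(\frac{(2-\nu)\mu_2}x+\frac1{cx^2}\Big)k(v)\Big]\\
&\le\big[2\nu e^\delta(1+c\omega)+3c\sqrt\omega\,\big]F .
\end{aligned}
$$
On $\{\ell\ge\omega\}$ we have $\nu\log(c^2\ell x^2)-\delta\ge2v$. Therefore
$$
\frac{\mathbb E[f(x+c\ell x^2)]}{cx^2}\ge c\,\mathbb E\big[\ell^2\mathbf 1_{\{\ell\ge\omega\}}\big]F\ge c\,(m_2-\sqrt\omega)F,
$$
which proves the claim. For fixed $c$ and $\delta=1$, condition (3.4) holds when $\nu$ is small. Lemma 3.2 then gives an admissible pair with $\gamma\le2-\nu<2$.

*Uniqueness.* Suppose that $(\gamma,h)$ and $(\tilde\gamma,\tilde h)$ are admissible, with $\gamma<\tilde\gamma$. Take $V$ as in Lemma 1.3 with $q\in(\tilde\gamma,2)$. For small $\varepsilon>0$, the function $f:=\tilde h+\varepsilon V$ satisfies
$$\mathcal Af\le-(\tilde\gamma-C\varepsilon)f<-\gamma f.$$
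Since $h/V\to0$ at both ends, this contradicts Lemma 3.1.

*The two strict lower bounds.* From now on we write $s:=x+\Delta$. We first use the function $s^2$, which corresponds to the quadratic Lyapunov function of [13]. By (1.6),
$$\mathcal A(s^2)=-2s^2+cm_2x^2<-(2-cm_2)s^2,$$
so Lemma 3.1 gives $\gamma>2-cm_2$.

Next, the inequality $(s+y)^{3/2}-s^{3/2}-\frac32s^{1/2}y\le y^{3/2}$, valid for $y\ge0$, gives $\mathcal A(s^{3/2})\le-\frac32s^{3/2}+\sqrt c\,s$. For $f:=x+\Delta/2+\varepsilon s^{3/2}$ and small $\varepsilon>0$, we obtain
$$
\mathcal Af+(1+\varepsilon)f\le-\frac\Delta2+\varepsilon\Big[(1+\sqrt c)s-\Big(\frac12-\varepsilon\Big)s^{3/2}\Big]<0 .
$$
If $\gamma\le1$, then $h/f\to0$ at both ends, and this contradicts Lemma 3.1. Hence $\gamma>1$.

*Small $\alpha$.* Fix $\delta>0$. For $\nu=\frac12cm_2e^{-2\delta}$, condition (3.4) holds when $c$ is small. By Lemma 3.2 and uniqueness,
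$$2-\gamma\ge\tfrac12cm_2e^{-2\delta}.$$

For the opposite inequality, let $c\le1$ be small and set
$$
\nu:=\tfrac12cm_2e^{2\delta},\qquad f(x):=s^{2-\nu}k(v),\qquad v:=\nu\log(s/\Delta)+\delta .
$$
By (3.3),
$$
-sf'+(2-\nu)f=-2\nu e^{-\delta}\Delta^\nu s^{2-2\nu}k(2v).
$$
Since $k(v)\ge k(\delta)>0$ and $k'$, $k''$ are bounded, we have $f''\le2(1+C_\delta\nu)s^{-\nu}k(v)$, where $C_\delta$ does not depend on $c$. For $u,\ell\in(0,1]$,
$$
\tfrac12cu\ell s^2\le s+cu\ell x^2\le s^2/\Delta .
$$
It follows that
$$
f''(x+cu\ell x^2)\le2(1+C_\delta\nu)\Big(\frac2{cu\ell}\Big)^\nu s^{-2\nu}k(2v).
$$
We substitute these estimates into (1.6) and use $x\le s$. As $c\downarrow0$, we have $(2/c)^\nu\to1$, $\mathbb E[\ell^{2-\nu}]\to m_2$ and $2\int_0^1(1-u)u^{-\nu}du\to1$. Hence, uniformly in $x$,
$$
\mathcal Af+(2-\nu)f\le cm_2\big(1-e^\delta+o(1)\big)s^{2-2\nu}k(2v)<0 .
$$
If $\gamma<2-\nu$, then $h/f\to0$ at both ends, and this contradicts Lemma 3.1. Thus $2-\gamma\le\frac12cm_2e^{2\delta}$ for small $c$. Since $\delta$ is arbitrary, $2-\gamma\sim cm_2/2=\alpha^2m_2/8$.

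*Large $\alpha$.* Fix $\gamma_0\in(1,2)$ and let $f(x):=\max\{x^{\gamma_0}-1,0\}$. For $x\ge1$,
$$
(x+\mu_2)f'-\gamma_0f\le4x^{\gamma_0-1},\qquad \mathcal Jf\ge c^{\gamma_0-1}m_2\,x^{2\gamma_0-2}.
$$
For $x<1$ we have $\mathcal Af+\gamma_0f=\mathcal Jf\ge0$. Lemma 3.2 and uniqueness therefore give $\gamma\le\gamma_0$ as soon as $c^{\gamma_0-1}m_2\ge4$. Together with $\gamma>1$, this shows that $\gamma\to1$ as $\alpha\uparrow\infty$. ∎
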